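\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Sc}{\mathrm{Sc}}
\DeclareMathOperator{\ap}{ap}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sd}{sd}

\begin{document}
\title[Removing fixed points in dimension six]{Optimal bounds for removing the fixed points of a circle action on an oriented six-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jang proved that the isolated fixed points of a circle action on a closed oriented 6-manifold can be removed by finitely many equivariant connected sums with $S^6$, $\CP^3$ and two analogues $Z_1,Z_2$ of the Hirzebruch surfaces. We determine how many connected sums are needed. If there are $k$ fixed points and the weights are at most $L$, then $O(k\log L)$ sums suffice, all with circle actions on the single manifold $Z_1$. If only the standard actions on $Z_1$ are used, then $O(kL)$ sums suffice. The factor $\log L$ is optimal for the standard actions on $S^6$, $\CP^3$ and all $Z_n$, and the factor $L$ is optimal for Jang's operations. In particular, unlike in dimension four, there is no bound linear in $k$ alone for these actions.
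\end{abstract}

\maketitle

\section{Introduction}

Torus and circle actions on oriented 4-manifolds are well understood. In the simply connected case, Orlik and Raymond \cite{OR} and Fintushel \cite{F} decomposed such manifolds into standard pieces. The weights at isolated fixed points were classified by Jang \cite{J1}; see also \cite{JM}. In that dimension a connected sum with $S^4$ or $\CP^2$, taken at two suitable points of largest weight, lowers the number of fixed points. So $k$ fixed points can be removed in at most $k$ steps, whatever the weights are.

In dimension six, Jang \cite{J2} (see also \cite{J3}) proved that isolated fixed points can be removed by connected sums with $S^6$, $\CP^3$, $Z_1$ and $Z_2$. Here $Z_n$ is a $\CP^2$-bundle over $S^2$, and $Z_1$ is the blow-up of $\CP^3$ along a line. One step of his procedure removes two fixed points and may create eight. He shows that the procedure terminates, but does not estimate its length. In this paper we give a different procedure, whose length is optimal up to a constant factor.

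Throughout, $M$ is a closed connected oriented 6-manifold with a smooth circle action having finitely many fixed points. A \textbf{model} is one of $S^6$, $\CP^3$, $Z_n$ ($n\ge1$), with either orientation and with one of the standard actions recalled in Section~\ref{s3}. A \textbf{reduction of length $N$} is a sequence $M=M_0,M_1,\dots,M_N$ in which $M_N$ has no fixed points and each $M_i$ is an equivariant connected sum of $M_{i-1}$ with a model, taken at one or more pairs of fixed points.

\begin{theorem}\label{t11}
There is an absolute constant $C$ with the following property. Suppose that $M$ has $k$ fixed points and that all weights are at most $L$, where $L\ge2$.
\begin{enumerate}
\item $M$ has a reduction of length at most $Ck\log L$ that uses only models $Z_n$ with $3\nmid n$. All of these are diffeomorphic to $Z_1$.
\item $M$ has a reduction of length at most $CkL$ that uses only models $Z_1$.
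\end{enumerate}
\end{theorem}

\begin{theorem}\label{t12}
There is an absolute constant $C$ such that the following hold for all integers $k\ge6$ and $L\ge3$.
\begin{enumerate}
\item There is an $M$, with at most $k$ fixed points and weights at most $L$, all of whose reductions have length at least $C^{-1}k\log\min(k,L)$.
\item There is an $M$, with at most $k$ fixed points and weights at most $L$, all of whose reductions by the models $S^6$, $\CP^3$, $Z_1$, $Z_2$ have length at least $C^{-1}kL$.
\end{enumerate}
\end{theorem}

Thus, for weights at most $L$, the worst-case number of steps per fixed point has order exactly $L$ for Jang's list of models, and order exactly $\log L$ for the list of all models. The lower bounds concern the standard actions, not arbitrary smooth actions on these manifolds. When $L$ is larger than every fixed power of $k$, we leave open whether $\log L$ in Theorem~\ref{t11}(1) can be replaced by $\log k$.

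We next give the combinatorial form of Theorem~\ref{t11}. The tangent space at a fixed point $p$ is a sum of three planes, on which the circle rotates with positive \textbf{weights} $w_{p,1},w_{p,2},w_{p,3}$. The rotations orient these planes, and the \textbf{sign} $\epsilon(p)=\pm1$ records whether the resulting orientation is that of $M$. Let $x_1,x_2,\dots$ be commuting variables, and put $x_0=0$, $x_{-a}=-x_a$ and $[a,b,c]=x_ax_bx_c$. We write the \textbf{fixed point data} of $M$ additively:
\[
\Sigma_M=\sum_p\epsilon(p)\,[w_{p,1},w_{p,2},w_{p,3}].
\]
The corresponding expression for a linear action on $\CP^2$ is
\[
P(u,v)=x_ux_{u+v}+x_vx_{u+v}-x_ux_v .
\]

\begin{theorem}\label{t13}
Under the hypotheses of Theorem~\ref{t11}, $\Sigma_M$ is a sum of at most $Ck\log L$ terms
\begin{equation}\label{move}
\pm x_z\bigl(P(u+nz,v)-P(u,v)\bigr),\qquad n\ge1,
\end{equation}
in which no index of a variable is zero. It is also a sum of at most $CkL$ such terms with $n=1$.
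\end{theorem}

So one operation replaces the five types of operations in \cite[Theorem 1.2]{J2}. The following example shows the difference between the two bounds.

\begin{exa}
The model $Z_n$ with data $x_1(P(n+1,1)-P(1,1))$ has six fixed points and largest weight $n+2$. One connected sum with its mirror image removes all of them. The proof of Theorem~\ref{t12}(2) shows that any sequence of Jang's operations that empties these data has length at least a constant multiple of $n$.
\end{exa}

The proof of the upper bounds does not descend through the weights. Up to $O(\log L)$ relations, we split each fixed point into three pieces, one for each weight, and these pieces cancel in pairs. The identity is modelled on Zagier's reciprocity law for Dedekind sums \cite{Z}. The pieces are built from the Minkowski--Voronoi complex of a lattice (see \cite{KU}), using Scarf's pivoting argument \cite{S} and the presentation of the Steinberg module due to Ash--Rudolph \cite{AR} and Bykovskii \cite{B}. The idea of reducing the faces of a cycle compatibly, so that they cancel, comes from Gunnells' algorithm for Hecke operators \cite{G}. The example for Theorem~\ref{t12}(1) is suggested by Manin's triangulation of modular curves \cite{M}. We use Jang's theorem to know that certain linear invariants vanish on $\Sigma_M$. For quantitative questions in non-equivariant cobordism, see \cite{CDMW}.

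The paper is organized as follows. Section~\ref{s2} collects background, and Section~\ref{s3} describes the models and their invariants. In Section~\ref{s4} we prove the reciprocity identity. Some of the relations it produces have a zero weight, and these are removed in Section~\ref{s5}. The theorems are proved in Section~\ref{s6}.

\section{Background}\label{s2}

All constants implied by $O(\cdot)$ are absolute. After dividing by the kernel we may assume that actions are effective, so that the three weights at a fixed point have greatest common divisor $1$. Let $R$ be the free abelian group on the $[a,b,c]$ with $0<a\le b\le c$ and $\gcd(a,b,c)=1$. A \textbf{monomial} is a basis element of $R$ or its negative.

If two fixed points have opposite monomials, we may delete invariant discs around them and glue the boundary spheres. This is the equivariant connected sum. It may be done at several pairs at once, and fixed point data add under it. Two effective actions can also be joined along tubular neighborhoods of free orbits, without changing the fixed points.

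\begin{theorem}[{Jang \cite[Theorems 1.1 and 1.2]{J2}}]\label{jang}
The data $\Sigma_M$ are a sum of data of models $S^6$, $\CP^3$, $Z_1$, $Z_2$.
\end{theorem}

Let $\Lambda=\Z^3$. A \textbf{line} is a primitive vector of $\Lambda$ up to sign. We use oriented simplicial chains whose vertices are lines, with boundary operator $\partial$. A \textbf{flag} $(y\subset\Pi)$ is a line together with a rational plane containing it. Send an edge $\langle y,y'\rangle$ spanning $\Pi$ to $(y\subset\Pi)-(y'\subset\Pi)$. The \textbf{apartment class} $\ap(\gamma)$ of a 2-chain $\gamma$ is the image of $\partial\gamma$ under this map. It vanishes on boundaries and on linearly dependent triples. Let $B$ be the group of 2-chains spanned by the bases of $\Lambda$.

\begin{theorem}[{\cite{AR,B}; see \cite[Theorem B]{CP}}]\label{byk}
Every apartment class lies in $\ap(B)$. The kernel of $\ap$ on $B$ is generated by the \textbf{relators}
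\begin{equation}\label{relator}
\langle y_1,y_2,y_3\rangle-\langle y_1+y_2,y_2,y_3\rangle-\langle y_1,y_1+y_2,y_3\rangle ,
\end{equation}
where $y_1,y_2,y_3$ is a basis of $\Lambda$.
\end{theorem}

Let $X$ be a non-empty set with total orders $<_i$, $i\in I$. A tuple $(y_i)_{i\in I}$ is a \textbf{Scarf tuple} if $y_j<_iy_i$ whenever $j\ne i$, and no $y\in X$ satisfies $y<_iy_i$ for all $i$. For finite $X$ and ordered $I$, let $\Sc_I$ be the sum of the Scarf tuples, regarded as oriented simplices. The next lemma is an oriented form of the argument of \cite{S}.

\begin{lemma}\label{scarf}
If $X$ is finite and $I=\{0,\dots,n\}$ with $n\ge1$, then
\[
\partial\,\Sc_I+\sum_j(-1)^j\,\Sc_{I\setminus j}=0 .
\]
\end{lemma}

\begin{proof}
Let $A$ be the vertex set of a simplex that occurs on the left. It has $n$ elements, and no $y$ satisfies $y<_m\max_mA$ for all $m\in I$. In particular every element of $A$ is its maximum for some order. So there is exactly one pair $i\neq i'$ with $\max_iA=\max_{i'}A$.

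For $j\in\{i,i'\}$ put $A_j=(\max_mA)_{m\ne j}$, and let $X_j$ be the set of $y$ with $y<_m\max_mA$ for all $m\ne j$. If $X_j$ is empty, then $A_j$ is a Scarf tuple for $I\setminus j$. Otherwise, inserting the $<_j$-least element of $X_j$ in position $j$ gives a Scarf tuple for $I$. Every occurrence of $A$ arises in one of these ways. Hence $A$ contributes $(-1)^iA_i+(-1)^{i'}A_{i'}$. This is zero, since $A_i$ and $A_{i'}$ differ by $|i-i'|-1$ transpositions.
\end{proof}

\section{The models $S^6$, $\CP^3$, $Z_n$, and their invariants}\label{s3}

We use the actions of \cite[Section 3]{J2}, allowing parameters of either sign. Put $w=-u-v$. Then $P(u,v)=-(x_ux_v+x_vx_w+x_wx_u)$, so $P$ is unchanged by permuting $u,v,w$ and by negating all three. We call these the \textbf{symmetries of $P$}. A triple $(z;u,v)$ with greatest common divisor $1$ is \textbf{regular} if $zuvw\ne0$.

\begin{exa}[The manifold $Z_n$]\label{e1}
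Let
\[
Z_n=\{([\zeta_0:\zeta_1:\zeta_2:\zeta_3],[\theta_2:\theta_3])\in\CP^3\times\CP^1:\zeta_2\theta_3^n=\zeta_3\theta_2^n\}.
\]
The circle acts with weights $(a,b,0,nz)$ on the $\zeta_i$ and $(0,z)$ on the $\theta_i$. Write $a=u+nz$ and $b=a+v$, and assume that $(z;u,v)$ and $(z;u+nz,v)$ are regular. There are three fixed points in each of two fibers over $\CP^1$, and the data are \eqref{move}, the sign depending on the orientation. By the symmetries of $P$, adding $nz$ to any one of $u,v,w$ and subtracting it from another changes $x_zP(u,v)$ by the data of such a model, provided both triples are regular. We call this a \textbf{move of twist $n$}.

The manifold $Z_n$ is the projectivization of a rank three bundle of degree $-n$ over $S^2$. Such bundles are classified by their degree. Tensoring with a line bundle changes the degree by any multiple of $3$, and conjugation negates it. So $Z_n$ is diffeomorphic to $Z_1$ if $3\nmid n$.
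\end{exa}

\begin{exa}[The manifolds $S^6$ and $\CP^3$]\label{e2}
A linear action on $S^6$ with two fixed points has data $0$. For $a,b,c>0$, the linear action on $\CP^3$ with weights $(0,a,a+b,a+b+c)$ on the homogeneous coordinates has data
\[
x_a\bigl(P(b+a,c)-P(b,c)\bigr)-x_c\bigl(P(b+c,a)-P(b,a)\bigr),
\]
as one sees by expanding. This is the sum of the data of two models $Z_1$.
\end{exa}

Let $\cZ\subset R$ be generated by the data of the models $Z_n$. By Theorem~\ref{jang} and Example~\ref{e2}, $\Sigma_M\in\cZ$ for every $M$.

We fix one representative for each class under moves. Let $\gcd(z,u,v)=1$. If $z\ge2$, the points $0,u,u+v$ cut $\mathbb R/z\Z$ into arcs of lengths $a_1\ge a_2\ge a_3\ge0$ with $a_2>0$, and we put $\tau(z;u,v)=x_zP(a_1,a_2)$. We also put
\[
\tau(1;u,v)=x_1P(1,1),\qquad\tau(0;u,v)=0,\qquad\tau(-z;u,v)=-\tau(z;u,v).
\]
Then $\tau(z;u,v)$ depends on $u,v$ only modulo $z$, and is invariant under the symmetries of $P$. Define
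\[
T(z;u,v)=x_zP(u,v)-\tau(z;u,v),
\]
and call $\max(|z|,|u|,|v|)$ the \textbf{size} of this term.

\begin{lemma}\label{regular}
A regular term $T(z;u,v)$ of size $s$ is a sum of data of at most four models $Z_n$. It is also a sum of data of at most $2s+2$ models $Z_1$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $0<z,u,v\le s$. Two moves bring $u$ and $v$ into $(0,z]$, and they split into at most $2s$ moves of twist one through positive pairs. If $z=1$ we are done.

Otherwise we may assume that $u<z$. If $u+v>z$, a move of twist one leads to $P(u-z,v)=P(z-u,u+v-z)$. So we reach a positive pair with $u+v\le z$, for which the arcs are $u$, $v$, $z-u-v$. If the last is zero we are done. If not, the three triples obtained from $(a_1,a_2,a_3)$ by subtracting $z$ from one entry have no zero entry and differ by moves of twist one. So one more move suffices.
\end{proof}

We need three kinds of invariants.

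First, let $E$ be the abelian group generated by symbols $(c;a,b)$ with $c\ne0$ and $a,b\in\Z/c$. The relations say that the symbol is symmetric in $a,b$ and changes sign when one of $a,b,c$ is negated. Define $\delta\colon R\to E$ by
\[
\delta[a,b,c]=(a;b,c)+(b;c,a)+(c;a,b).
\]

Second, let $l\ge3$ and let $r$ be a unit modulo $l$. Define $F_{l,r}\colon R\to\mathbb Q^2$ by
\[
F_{l,r}[a,b,c]=\frac1{ab}\,(1,c)\qquad\text{if } l\mid a,\quad l\mid b,\quad c\equiv r\pmod l,
\]
where $a,b,c$ are non-zero integers of any sign. Let it be zero on monomials that cannot be written in this way. This is well defined because $r\not\equiv-r$.

Third, for $a,b,c>0$ let $\phi_0[a,b,c]=1$, let $\phi_1[a,b,c]=1/(abc)$, and let $\phi_2[a,b,c]$ be the number of entries equal to $1$. These three homomorphisms appear in \cite[Lemma 5.1]{J2}. They are linearly independent on the group $R_0$ spanned by $[1,1,1]$, $[1,1,2]$ and $[1,2,2]$.

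\begin{lemma}\label{invariants}
Let $(z;u,v)$ be regular with $z>0$. Then
\[
\delta(x_zP(u,v))=-(z;u,v)-(z;v,w)-(z;w,u).
\]
Moreover, $F_{l,r}(x_zP(u,v))=(0,1/z)$ if $l\mid z$ and $(u,v,w)$ is a permutation of $(0,r,-r)$ modulo $l$, and it is zero otherwise. The maps $\delta$, $F_{l,r}$ and $\phi_i$ all vanish on $\cZ$.
\end{lemma}

\begin{proof}
The symbols with first entry $u$ cancel, since $w\equiv-v$ modulo $u$. The same holds for $v$ and $w$. This proves the first formula.

Suppose that $l\nmid z$. Then $F_{l,r}$ can be non-zero on a term only if $l$ divides all of $u,v,w$. In that case the total is a multiple of $\frac1{uv}+\frac1{vw}+\frac1{wu}=0$. Suppose that $l\mid z$. Then $l$ divides at most one of $u,v,w$. If $l\mid u$ and $v\equiv r$, the terms $[z,u,u+v]-[z,u,v]$ contribute $(0,1/z)$. This proves the second formula.

Finally, taking $u,v>0$, one finds that $\phi_0$, $\phi_1$, $\phi_2$ have the values $1$, $0$, and $1$ or $0$ according as $z=1$ or not. None of these values is changed by a move.
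\end{proof}

The next lemma turns identities in $R$ into manifolds.

\begin{lemma}\label{geometry}
\begin{enumerate}
\item If $M$ has $k$ fixed points and $-\Sigma_M$ is the sum of the data of $N$ models, then $M$ has a reduction of length at most $7N+k$ that uses only these models and models $Z_1$.
\item Every non-zero $D\in\cZ$ equals $\Sigma_M$ for some $M$ with no two fixed points having opposite monomials.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Match the fixed points of $M$ and of the $N$ models in pairs with opposite monomials. There are at most $(k+6N)/2$ pairs. Suppose that a pair $p,q$ lies in one manifold. Choose a model $Y$ of type $Z_1$ with a fixed point $p'$ opposite to $p$. This is possible because $x_a(P(b+a,c)-P(b,c))$ has a fixed point with weights $a,b,c$. Add $Y$ and its mirror image. Match $p$ with $p'$, match $q$ with the mirror image of $p'$, and match the other five points of $Y$ with their mirror images.

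After doing this for all such pairs, the matching defines a graph without loops on the set of manifolds. Order the component of $M$, starting with $M$, so that each later vertex is adjacent to an earlier one. Attach the models in this order, each at all pairs that join it to earlier vertices.

(2) Take a disjoint union of models with total data $D$. Join the components along free orbits, and glue opposite fixed points to each other.
\end{proof}

\section{A reciprocity law for fixed point data}\label{s4}

Let $\ell$ be a non-zero integral linear form on $\Lambda$. Choose integral forms $\ell',\ell''$ such that the three are independent, and put $\tilde\ell=\ell+\eta\ell'+\eta^2\ell''$, where $\eta$ is a positive infinitesimal. Comparing $|\tilde\ell|$ gives a total order on lines, which we call an \textbf{order of type $\ell$}.

Fix three or four forms $\ell_i$, and an order $<_i$ of type $\ell_i$ for each. Consider a Scarf tuple $(y_i)$ in the set of all lines, and assume that it has rank three. Put
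\[
h_i=|\ell_i(y_i)|,\qquad K=\{y\in\mathbb R^3:|\ell_i(y)|<h_i\text{ for all }i\}.
\]
Then
\begin{equation}\label{body}
h_i\ge1,\qquad |\ell_i(y_j)|\le h_i,\qquad K\cap\Lambda=\{0\}.
\end{equation}
If the forms have a common kernel, \eqref{body} is impossible, so there is no such tuple. For three independent forms, Minkowski's convex body theorem shows that the product of the $h_i$ is at most the absolute value of their determinant. For four forms, the $h_i$ are bounded in \eqref{volume} below, using only \eqref{body}. So these tuples are finite in number. We write $\sigma_I$ for their sum, where $I$ is the ordered index set.

To apply Lemma~\ref{scarf} we pass to a finite set $X$ of lines. By Dickson's lemma there is a finite set $X_0$ such that, for each line $y$, some $y'\in X_0$ has $|\ell_i(y')|\le|\ell_i(y)|$ for all $i$. If $X\supset X_0$, every rank three Scarf tuple of $X$ satisfies \eqref{body}. So the closure of its $K$ lies in a bounded set that does not depend on $X$. If $X$ also contains all primitive vectors in that set, then $\sigma_I$ is exactly the rank three part of $\Sc_I$. We always take $X$ this large.

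The first assertion of the next lemma is due to Minkowski; we include a proof.

\begin{lemma}\label{three}
Let $\ell_1,\ell_2,\ell_3$ be independent, and let $\kappa_i$ be the line killed by the two forms other than $\ell_i$. Then $\sigma_{123}\in B$ and $\ap(\sigma_{123})=\ap\langle\kappa_1,\kappa_2,\kappa_3\rangle$.
\end{lemma}

\begin{proof}
Let $(y_1,y_2,y_3)$ be a Scarf triple of rank three. Scale the $\tilde\ell_i$ so that $|\tilde\ell_i(y_i)|=1$. Then $|\tilde\ell_i(y_j)|<1$ for $j\ne i$, and no non-zero lattice vector has all $|\tilde\ell_i|<1$. Hence the only non-zero lattice vectors $\sum t_iy_i$ with $\sum|t_i|\le1$ are the $\pm y_i$. By Minkowski's theorem the $y_i$ span a sublattice of index at most $6$.

If a prime $p$ divides the index, there is a non-zero lattice vector $y=\sum t_iy_i$ with $t_i\in\frac1p\Z$ and $|t_i|\le\frac12$. For $p=3$ we have $\sum|t_i|\le1$, a contradiction. For $p=5$, the sums $\sum|t_i|$ for $y$ and for the reduction of $2y$ total at most $9/5$, again a contradiction. For $p=2$ all four vectors $\frac12(y_1\pm y_2\pm y_3)$ must lie in $\Lambda$. Any two of them, $y$ and $y'$, satisfy
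\[
|\tilde\ell_i(y)|+|\tilde\ell_i(y')|=\max_\pm|\tilde\ell_i(y\pm y')|<2 .
\]
So each $|\tilde\ell_i|$ is at least $1$ on at most one of the four, and one of them has all $|\tilde\ell_i|<1$. This is impossible. Thus the index is $1$.

For the second assertion, let $X$ contain the $\kappa_i$. Put $\Pi_i=\ker\ell_i$, and let $m_i\subset\Pi_i$ be the $<_i$-least element of $X$. Every Scarf pair for the indices $1,2$ lies in $\Pi_1$ or in $\Pi_2$, since otherwise $\kappa_3$ would violate the definition. So $\Sc_{12}=\gamma_1+\gamma_2$ with $\gamma_i$ supported in $\Pi_i$.

By Lemma~\ref{scarf}, $\partial\Sc_{12}=m_1-m_2$. Thus $m_1-\partial\gamma_1=m_2+\partial\gamma_2$ is a 0-chain of degree one supported in both planes, and it equals $\kappa_3$. It follows that $-\Sc_{12}$ maps to
\[
(m_1\subset\Pi_1)-(\kappa_3\subset\Pi_1)+(\kappa_3\subset\Pi_2)-(m_2\subset\Pi_2).
\]
Now sum cyclically and use $\partial\Sc_{123}=-(\Sc_{12}+\Sc_{23}+\Sc_{31})$. The terms with $m_i$ cancel, and what remains is $\ap\langle\kappa_1,\kappa_2,\kappa_3\rangle$.
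\end{proof}

The following count is the source of both upper bounds.

\begin{lemma}\label{count}
Let $\ell_0,\dots,\ell_3$ have rank three, and suppose that all their $3\times3$ minors have absolute value at most $L$, where $L\ge2$. Then there are $O(\log L)$ Scarf quadruples of rank three, and the sum of $\max_ih_i$ over them is $O(L)$.
\end{lemma}

\begin{proof}
Write $\sum\rho_i\ell_i=0$, where $\pm\rho_i$ is the determinant of the other three forms, and put $H_i=|\rho_i|h_i$. There are $24$ orderings, so it is enough to treat the quadruples with $H_0\ge H_1\ge H_2\ge H_3$. Evaluating the relation at $y_0$ gives $0<H_0\le3H_1$.

Let $Q$ be the box $\{|\ell_i|<h_i,\ i=1,2,3\}$. Then $\frac13Q\subset K\subset Q$. Minkowski's theorem, and the independence of some three of the $y_j$, give
\begin{equation}\label{volume}
|\rho_0|/6\le h_1h_2h_3\le27|\rho_0|\le27L .
\end{equation}
Since $K\cap\Lambda=\{0\}$, a bounded dilate of $K$ contains $O(1)$ lattice points. So there are $O(1)$ quadruples for which $h_1,h_2,h_3$ are prescribed up to bounded factors. By \eqref{volume} it is enough to prescribe two of them.

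Each of $h_0,\dots,h_3$ is at most $81L/(h_ih_j)$ for suitable distinct $i,j\in\{1,2,3\}$. For $h_1,h_2,h_3$ this is \eqref{volume}, and for $h_0$ we also use $h_0\le3|\rho_1|h_1/|\rho_0|$. Summing over the dyadic sizes of $h_i$ and $h_j$ proves the second assertion.

For the first assertion, choose signs so that $\rho_0\ell_0(y_0)=-H_0$ and $\rho_1\ell_1(y_1)=H_1$. The relation gives $H_1-2H_2\le\rho_1\ell_1(y_0)\le H_1$. Hence the non-zero vector $y=y_1-y_0$ satisfies
\[
|\ell_2(y)|\le2h_2,\quad|\ell_3(y)|\le2h_3,\quad|\rho_1\ell_1(y)|\le2H_2,\quad|\rho_0\ell_0(y)|\le6H_2 .
\]
Suppose that a second quadruple, denoted by primes, has $h_2'>6h_2$ and $h_3'>2h_3$. Then $6H_2<H_1'\le H_0'$; this also holds if $\rho_2=0$. So $y\in K'$, contrary to \eqref{body}. Therefore the dyadic size of $h_2/h_3$ determines $h_2$ and $h_3$ up to bounded factors. By \eqref{volume} there are $O(\log L)$ such sizes.
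\end{proof}

Now fix a surjective form $\xi\colon\Lambda\to\Z$. The \textbf{size} of the relator \eqref{relator} is $\max_i|\xi(y_i)|$.

\begin{lemma}\label{four}
In Lemma~\ref{count}, suppose that one of the forms is $\xi$. Then $\sigma_{123}-\sigma_{023}+\sigma_{013}-\sigma_{012}$ is a signed sum of $O(\log L)$ relators of total size $O(L)$.
\end{lemma}

\begin{proof}
By \eqref{body} and Minkowski's theorem, any three vectors of a rank three Scarf quadruple have determinant at most $6$ in absolute value. So these quadruples lie in finitely many $GL_3(\Z)$-orbits.

There are likewise finitely many orbits of ordered independent triples of vectors with determinant at most $6$ in absolute value. For one triple in each orbit, fix an element of $B$ with the same apartment class, and transport it along the orbit. For a basis take the basis itself. Choosing an order and signs for each triple of lines, we obtain a linear map $\sd$ from the chains on such triples to $B$. It preserves $\ap$ and is the identity on $B$. We let it be zero on dependent triples.

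Apply $\sd$ to Lemma~\ref{scarf}. By Lemma~\ref{three}, the chain in the statement is minus the sum of $\sd(\partial\langle y_0,y_1,y_2,y_3\rangle)$ over the rank three Scarf quadruples. Each summand lies in $B\cap\ker\ap$. Up to $GL_3(\Z)$, there are finitely many possibilities for the quadruple together with its summand. By Theorem~\ref{byk}, each summand is therefore a signed sum of $O(1)$ relators whose vectors are bounded rational combinations of the $y_j$. These have size $O(\max_ih_i)$. Now apply Lemma~\ref{count}.
\end{proof}

We pass from relators to fixed point data. Define $\ev\colon B\to R$ by
\[
\ev\langle y_1,y_2,y_3\rangle=\det(y_1,y_2,y_3)\,[\xi(y_1),\xi(y_2),\xi(y_3)].
\]
It sends \eqref{relator} to $\pm x_zP(u,v)$. We need $\pm T(z;u,v)$ instead, so we add a correction.

For each line $y$ with $\xi(y)\ne0$, consider the Farey graph of $\Lambda/\Z y$. Its vertices are the flags $(y\subset\Pi)$. A basis $y,y_1,y_2$ determines an oriented edge $(y\,|\,y_1,y_2)$ from the image of $y_1$ to that of $y_2$. For a basis put
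\[
d\langle y_1,y_2,y_3\rangle=(y_1\,|\,y_2,y_3)+(y_2\,|\,y_3,y_1)+(y_3\,|\,y_1,y_2),
\]
omitting any term whose first entry is killed by $\xi$. For $\gamma\in B$, the boundary of $d\gamma$ is the part of $-\ap(\gamma)$ on the flags with $\xi(y)\ne0$.

The cycles of a Farey graph are freely generated by its triangles. So we can define a map $\Theta$ from cycles to $R$ by sending the triangle $y_1\to y_2\to y_1+y_2\to y_1$ in the graph of $y$ to
\[
-\det(y_1,y_2,y)\,\tau(\xi(y);\xi(y_1),\xi(y_2)).
\]
The invariance properties of $\tau$ show that this is well defined. If $\gamma$ is the relator \eqref{relator}, then $d\gamma$ is this triangle for $y=y_3$, or zero if $\xi(y_3)=0$; all other edges cancel. Hence
\begin{equation}\label{evrel}
\ev(\gamma)-\Theta(d\gamma)=\pm T(\xi(y_3);\xi(y_1),\xi(y_2)).
\end{equation}

From now on $\ell_1,\ell_2,\ell_3$ are the coordinates of $\Lambda$, and $e_1,e_2,e_3$ is the standard basis. Let $\gcd(a,b,c)=1$ and $c\ne0$, and put $\ell_0=\xi=a\ell_1+b\ell_2+c\ell_3$. Of the three lines killed by two of $\ell_0,\ell_1,\ell_2$, only $e_3$ is not killed by $\xi$. So Lemma~\ref{three} shows that $d\sigma_{012}-(e_3\,|\,e_1,e_2)$ is a cycle. Define
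\[
s(c;a,b)=\ev(\sigma_{012})-\Theta\bigl(d\sigma_{012}-(e_3\,|\,e_1,e_2)\bigr)\in R .
\]
This depends on the choice of three orders, and we call the possible results the \textbf{values} of $s(c;a,b)$. Write $D\sim D'$ if $D-D'$ is a signed sum of $O(\log L)$ terms $T$, regular or not, of total size $O(L)$.

\begin{pro}\label{reciprocity}
Let $L\ge2$.
\begin{enumerate}
\item The set of values of $s(c;a,b)$ depends on $a,b$ only modulo $c$. It is symmetric in $a,b$, and it is negated when one of $a,b,c$ is negated.
\item If $|c|\le L$, any two values of $s(c;a,b)$ are equivalent under $\sim$.
\item If $0<|a|,|b|,|c|\le L$, then $[a,b,c]\sim s(a;b,c)+s(b;c,a)+s(c;a,b)$.
\end{enumerate}
\end{pro}

\begin{proof}
(1) The construction is natural under $GL_3(\Z)$, except that $\ev$ and $\Theta$ are multiplied by the determinant. The shears $e_i\mapsto e_i\pm e_3$, $i=1,2$, preserve $\ell_1$, $\ell_2$ and the edge $(e_3\,|\,e_1,e_2)$, and change $a$ or $b$ by $\mp c$. Negating a basis vector preserves $|\ell_1|$, $|\ell_2|$ and this edge, and has determinant $-1$. Exchanging $e_1$ and $e_2$ has determinant $-1$, and also reverses both $\sigma_{012}$ and the edge.

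(2) Change one order at a time. Apply Lemma~\ref{four} to $\xi,\ell_1,\ell_2$ with the relevant form listed twice in succession, once with the old order and once with the new. The minors are $0$ and $\pm c$. Two of the four chains vanish, because their forms have a common kernel. The other two give the difference of the two chains $\sigma_{012}$. Now use \eqref{evrel}.

(3) Apply Lemma~\ref{four} to $\xi,\ell_1,\ell_2,\ell_3$, whose minors are $\pm1,\pm a,\pm b,\pm c$. The vectors in $\sigma_{123}$ have entries $0,\pm1$, since $h_1h_2h_3\le1$. By Lemma~\ref{three} and Theorem~\ref{byk}, $\sigma_{123}-\langle e_1,e_2,e_3\rangle$ is a signed sum of $O(1)$ relators with bounded entries. Therefore
\[
\langle e_1,e_2,e_3\rangle-\sigma_{023}-\sigma_{031}-\sigma_{012}
\]
is a signed sum of $O(\log L)$ relators of total size $O(L)$. Apply $\ev-\Theta d$ to it. The three edges of $d\langle e_1,e_2,e_3\rangle$ are those in the definitions of $s(a;b,c)$, $s(b;c,a)$ and $s(c;a,b)$. So the result is $[a,b,c]$ minus one value of each, and \eqref{evrel} completes the proof.
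\end{proof}

\begin{cor}\label{closed}
Let $D$ be a sum of $k$ monomials with weights at most $L$, where $L\ge2$, and suppose that $\delta D=0$. Then $D$ is a signed sum of $O(k\log L)$ terms $T$ of total size $O(kL)$.
\end{cor}

\begin{proof}
Write each monomial as $[a,b,c]$, absorbing its sign into an entry. The group $E$ is a direct sum of copies of $\Z$ and $\Z/2$, one for each orbit of symbols under exchange and negations. Since $\delta D=0$, the $3k$ symbols can be paired so that the members of a pair differ by an odd number of negations and possibly an exchange. Apply Proposition~\ref{reciprocity}(3) to each monomial. By parts (1) and (2), the two values of $s$ in each pair have sum $\sim0$.
\end{proof}

\section{Relations with a zero weight}\label{s5}

A term $T(z;u,v)$ with $z=0$ vanishes. Any other term that is not regular equals, up to sign, a term
\[
t(m,l)=T(m;0,l)=[m,l,l]-\tau(m;0,l),\qquad m\ge1,\quad l\ge0,\quad\gcd(m,l)=1,
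\]
of the same size $\max(m,l)$. These are not data of models, but certain combinations of them are. For coprime $p,q\ge1$ and $z=p+q$, consider the formal sum
\[
\beta(p,q)=t(p,z)+t(q,z)+t(z,p)-t(q,p).
\]
We have $\tau(q;0,z)=\tau(q;0,p)$, $\tau(p;0,z)=\tau(p;p,q)$ and $\tau(z;0,p)=\tau(z;p,q)$. Expanding, we find that in $R$
\begin{equation}\label{beta}
\beta(p,q)=T(z;p,q)+T(p;p,q).
\end{equation}
This is a sum of two regular terms of size at most $z$, so it lies in $\cZ$.

\begin{lemma}\label{singular}
Let $D=\sum\nu(m,l)\,t(m,l)$ be a finite integral combination on which all $F_{l,r}$ vanish.
\begin{enumerate}
\item $D\in\cZ+R_0$.
\item If $\phi_0,\phi_1,\phi_2$ also vanish on $D$, then $D=\sum\lambda(p,q)\beta(p,q)$ with integers $\lambda(p,q)$ such that, for every positive non-decreasing function $\omega$,
\[
\sum\omega(p+q)\,|\lambda(p,q)|\le4\sum\omega(\max(m,l))\,|\nu(m,l)| .
\]
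\end{enumerate}
\end{lemma}

\begin{proof}
Work first with formal sums. If $m>l\ge1$, then $\beta(l,m-l)$ expresses $t(m,l)$ through symbols with smaller first entry. So there is a finitely supported $\lambda$ such that
\[
\sum\nu(m,l)\,t(m,l)-\sum\lambda(p,q)\beta(p,q)=\sum\nu'(m,l)\,t(m,l),
\]
where $\nu'$ is supported on $(1,0)$ and on pairs with $m\le l$.

Suppose that the largest second entry $l$ in the support of $\nu'$ is at least $3$. By Lemma~\ref{invariants}, $F_{l,r}$ vanishes on each $\beta(p,q)$, and on each $\tau(m;\cdot,\cdot)$ with $m<l$. For $0<r<l$ prime to $l$ we get
\[
0=\nu'(r,l)\,(1,r)-\nu'(l-r,l)\,(1,r-l).
\]
Thus $\nu'(r,l)=0$ for all $r$, a contradiction. So only the terms
\begin{gather*}
t(1,0)=[1,1,1]-2[1,1,2],\qquad t(1,1)=2[1,1,1]-2[1,1,2],\\
t(1,2)=[1,1,1]-2[1,1,2]+[1,2,2]
\end{gather*}
remain. They lie in $R_0$, which proves (1). They are linearly independent, so under the hypothesis of (2) we have $\nu'=0$.

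It remains to estimate $\lambda$. Fix $(p,q)$, and put $z=p+q$, $\alpha=\lambda(p,q)$ and $\alpha'=\lambda(q,p)$. Comparing coefficients in the formal identity gives
\begin{align*}
\lambda(p,z)&=\alpha-\nu(z,p),&\lambda(z,p)&=\alpha+\alpha'-\nu(p,z),\\
\lambda(q,z)&=\alpha'-\nu(z,q),&\lambda(z,q)&=\alpha+\alpha'-\nu(q,z).
\end{align*}
Let $\mu(p,q)=|\alpha|+|\alpha'|+|\alpha+\alpha'|$, and let $e(p,q)$ be the sum of the absolute values of these four coefficients $\nu$. We have
\[
|2\alpha+\alpha'|+|\alpha+2\alpha'|\ge\max_\pm|\alpha\pm\alpha'|=|\alpha|+|\alpha'|,
\]
and therefore
\[
2\mu(p,q)\le\mu(p,z)+\mu(z,q)+2e(p,q).
\]
Each coprime ordered pair other than $(1,1)$ has the form $(p,p+q)$ or $(p+q,q)$ in exactly one way. Multiply the last inequality by $\omega(p+q)$ and sum. The finite number $A=\sum\omega(p+q)\mu(p,q)$ then satisfies
\[
2A\le A+4\sum\omega(\max(m,l))\,|\nu(m,l)|,
\]
because each $\nu(m,l)$ occurs at most twice in the sums $e(p,q)$. This proves (2).
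\end{proof}

\section{Proof of main results}\label{s6}

\begin{proof}[\textbf{Proof of Theorems \ref{t11} and \ref{t13}}]
Since $\Sigma_M\in\cZ$, Lemma~\ref{invariants} gives $\delta\Sigma_M=0$. By Corollary~\ref{closed}, $\Sigma_M$ is a signed sum of $O(k\log L)$ terms $T$ of total size $O(kL)$.

The regular terms lie in $\cZ$, so the sum of the other terms lies in $\cZ$ too. Apply Lemma~\ref{singular}(2) to that sum, with $\omega(z)=1$ and with $\omega(z)=z$. By \eqref{beta}, it is a signed sum of $O(k\log L)$ regular terms of total size $O(kL)$. Hence the same is true of $\Sigma_M$, and Lemma~\ref{regular} gives Theorem~\ref{t13}.

A move of twist $n$ with $3\mid n$ is the difference of moves of twists $n+j$ and $j$. Here we can take $j\in\{1,2,4\}$, since at most two values of $j$ make the intermediate triple non-regular. Theorem~\ref{t11} now follows from Lemma~\ref{geometry}(1) and Example~\ref{e1}.
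\end{proof}

For the lower bounds we use two homomorphisms $R\to\mathbb R$. For $0<a\le b\le c$ put
\[
f_1[a,b,c]=\frac{a^3+b^3+c^3}{abc},\qquad f_2[a,b,c]=\log\frac{ac}{b}.
\]
A reduction of length $N$ writes $-\Sigma_M$ as the sum of the data of $N$ models. So if $f_i$ is bounded on the models allowed, then $|f_i(\Sigma_M)|=O(N)$.

\begin{proof}[\textbf{Proof of Theorem \ref{t12}(2)}]
For $z,u,v>0$, direct calculation gives
\[
f_1(x_zP(u,v))=\frac{\Psi(u,v)}z,\qquad
\Psi(u,v)=\frac{(u+v)^4-u^4-v^4}{uv(u+v)}=4(u+v)-\frac{2uv}{u+v}.
\]
The function $\Psi$ has bounded derivatives on the positive quadrant. The symmetries of $P$ form a reflection group, so $\Psi$ extends to an invariant Lipschitz function on the plane. The formula then holds for all regular triples. Hence $f_1$ is $O(n)$ on a model $Z_n$. By Example~\ref{e2} it is bounded on the models $S^6$, $\CP^3$, $Z_1$, $Z_2$.

Take $n=L-2$. The model with data $x_1(P(n+1,1)-P(1,1))$ has largest weight $L$, and $f_1$ takes on it the value $\Psi(n+1,1)-\Psi(1,1)\ge4n-1\ge L$. Join $\lfloor k/6\rfloor$ copies of it along free orbits. The resulting $M$ has $f_1(\Sigma_M)\ge\lfloor k/6\rfloor L$, as required.
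\end{proof}

Each operation in \cite[Theorem 1.2]{J2} adds the data of at most two of the models $S^6$, $\CP^3$, $Z_1$, $Z_2$. So the same bound applies to the number of those operations.

\begin{proof}[\textbf{Proof of Theorem \ref{t12}(1)}]
Changing one weight by a factor of at most $2$ changes $f_2$ by $O(1)$. Also $f_2[z,v,v]=\log z$ for all $z,v>0$. For $z>0$ and $0<u\le v$ we have
\[
x_zP(u,v)=\bigl([z,u,u+v]-[z,u,v]\bigr)+[z,v,u+v].
\]
Thus, for every regular triple with $z>0$,
\begin{equation}\label{logz}
f_2(x_zP(u,v))=\log z+O(1).
\end{equation}
So $f_2$ is bounded on all models, independently of $n$. We construct an element of $\cZ$ on which it is large.

For coprime integers $m\ge1$ and $r$, define $\Omega(m,r)\in R$, depending only on $r$ modulo $m$, by $\Omega(1,r)=0$ and
\[
\Omega(m,r)=[r,m-r,m]+\Omega(r,m)+\Omega(m-r,m)\qquad(0<r<m).
\]
It is a sum of $m-1$ monomials, each with pairwise coprime weights at most $m$. So all the maps $F_{l,r'}$ vanish on it. By induction,
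\begin{equation}\label{omega}
\delta\Omega(m,r)=-(m;r,r)+m\,(1;0,0),\qquad 0\le f_2(\Omega(m,r))\le(m-1)\log4-\log m .
\end{equation}
For the first formula use
\[
\delta[r,m-r,m]=-(m;r,r)+(r;m,m)+(m-r;m,m).
\]
For the second, assume by symmetry that $r\le m-r$. Then $f_2(\Omega(m,r))+\log m$ is the sum of the corresponding quantities for $r$ and $m-r$, plus $2\log\frac m{m-r}\le\log4$.

Let $z$ be an odd prime. Let $U$ be the set of the $(z-1)(z-2)$ pairs $(u,v)\in(\Z/z)^2$ for which $u$, $v$ and $u+v$ are non-zero. Put
\[
D_0=\sum_{(u,v)\in U}\tau(z;u,v)-3\sum_{r=1}^{z-1}\Omega(z,r).
\]
This is a sum of $O(z^2)$ monomials with weights at most $z$. By Lemma~\ref{invariants}, all $F_{l,r}$ vanish on $D_0$.

We check that $\delta D_0=0$. The sum of $(z;u,v)$ over all non-zero $u,v$ vanishes, as one sees by pairing $u$ with $-u$. Hence $\sum_U(z;u,v)=\sum_r(z;r,r)$. By Lemma~\ref{invariants}, $\delta$ sends the first sum in $D_0$ to $-3\sum_r(z;r,r)$. Since $2(1;0,0)=0$, \eqref{omega} shows that the second part of $D_0$ cancels this.

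By Corollary~\ref{closed} and Lemmas~\ref{regular} and~\ref{singular}(1), we can write $D_0=D+D_1$ with $D\in\cZ$ and $D_1\in R_0$. The $\phi_i$ are bounded on monomials, vanish on $\cZ$, and are independent on $R_0$. So the coefficients of $D_1$ are $O(z^2)$. Thus $D$ is a sum of at most $C_0z^2$ monomials with weights at most $z$, for an absolute constant $C_0$. By \eqref{logz} and \eqref{omega},
\[
f_2(D)=z^2\log z+O(z^2).
\]

Suppose that $\min(k,L)$ is sufficiently large. Put $m=\min(L,\sqrt{k/C_0})$ and choose a prime $z\in(m/2,m]$. Apply Lemma~\ref{geometry}(2) to $\lfloor k/(C_0z^2)\rfloor D$. The resulting $M$ has at most $k$ fixed points and weights at most $L$, and $f_2(\Sigma_M)$ is at least a constant multiple of $k\log\min(k,L)$. This proves the bound.

If $\min(k,L)$ is bounded, join $\lfloor k/6\rfloor$ copies of the model with data $x_1(P(2,1)-P(1,1))$ along free orbits. Each step of a reduction removes at most six fixed points, so at least $\lfloor k/6\rfloor$ steps are needed.
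\end{proof}

\end{document}
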